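\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Lebesgue spectrum at minimal word complexity]{Strictly Ergodic Subshifts of Minimal Word Complexity with Lebesgue Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Creutz's theorem that mixing occurs at word complexity arbitrarily close to linear, and we show how much mixing remains possible below that threshold:

Whenever $f(q)/q\to\infty$, there is a minimal, uniquely ergodic binary subshift with $p(q)/f(q)\to0$ which has countable Lebesgue spectrum, is mixing of all orders, and in which any three coordinates are independent. This answers a question of Kanigowski, Katok and Wei on slow entropy.

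For each $\alpha<1$, there is an $\alpha$-partially mixing subshift of linear word complexity. This disproves a conjecture of Creutz.
\end{abstract}

\maketitle

\section*{Introduction}

A transformation with countable Lebesgue spectrum cannot be distinguished from a Bernoulli shift by any spectral invariant. Such a transformation is mixing, yet it may have zero entropy \cite{NP66}. For a subshift one can ask for far more than zero entropy by bounding the word complexity $p(q)$, the number of words of length $q$. We determine how small $p$ can be in the presence of countable Lebesgue spectrum.

The corresponding problem for mixing has been solved. Ferenczi \cite{Fer96} found a mixing subshift of quadratic complexity, and Creutz, Pavlov and Rodock \cite{CPR23} found subquadratic ones. Creutz \cite{Cre26a} then constructed, for each $f$ with $f(q)/q\to\infty$, a subshift with $p(q)/f(q)\to0$ carrying a measure which is mixing of all orders. He also proved that $\liminf p(q)/q<\infty$ forces every ergodic measure to be partially rigid. His examples have rank one, hence simple spectrum. They contain a fixed point, so they are neither minimal nor uniquely ergodic. The same complexity turns out to suffice for much more:

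\begin{maintheorem}\label{A}
Let $f:\N\to\N$ satisfy $f(q)/q\to\infty$. There is a subshift $X\subset\{0,1\}^{\Z}$ with $p(q)/f(q)\to0$ such that
\begin{enumerate}[\quad(i)]
\item $X$ is minimal and has a unique invariant probability measure $\mu$;
\item $\mu$ has countable Lebesgue spectrum;
\item $\mu$ is mixing of all orders; and
\item under $\mu$, any three distinct coordinates are independent fair bits.
\end{enumerate}
\end{maintheorem}

The hypothesis on $f$ is necessary, by Creutz's partial rigidity theorem. The number three in (iv) is also optimal. If any four coordinates are independent fair bits, then the functions $(-1)^{x_i+x_j}$ for $0\le i<j<q$ are orthonormal, so $p(q)\ge\binom q2$; this is Rao's bound \cite{Rao47}. Mixing zero entropy processes with $k$ independent coordinates were constructed by Flaminio \cite{Fla93}. A recent preprint \cite{OAI26} announces that mixing always implies mixing of all orders. We prove (iii) directly and do not use it.

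Kanigowski, Katok and Wei \cite[Question 6.1.1]{KKW20} asked whether countable Lebesgue spectrum restricts slow entropy from below. Slow entropy is the growth rate in $q$ of the Hamming covering numbers $\mathcal N(P,q,\epsilon)$, defined in Section \ref{S:slowdef}. There is a restriction, and Theorem \ref{A} shows that it is sharp:

\begin{maintheorem}\label{B}
If a transformation has countable Lebesgue spectrum, then for every $C$ there are a finite partition $P$ and $\epsilon>0$ with $\mathcal N(P,q,\epsilon)\ge Cq$ for all $q$. For every $f$ with $f(q)/q\to\infty$, there is a transformation with countable Lebesgue spectrum such that $\mathcal N(P,q,\epsilon)/f(q)\to0$ for all $P$ and $\epsilon$.
\end{maintheorem}

On the other side of the threshold, Creutz \cite{Cre26b} recently constructed partially mixing subshifts with $\liminf p(q)/q<2+\epsilon$. These have $\limsup p(q)/q=\infty$, and he conjectured that this is so for every lightly mixing subshift \cite[Conjecture 7]{Cre26b}. Partial mixing implies light mixing, so the conjecture is false:

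\begin{maintheorem}\label{C}
For every $0<\alpha<1$ there is an infinite, minimal, uniquely ergodic subshift with $\limsup p(q)/q<\infty$ whose invariant measure is $\alpha$-partially mixing.
\end{maintheorem}

Thus linear complexity permits partial mixing with any constant short of $1$, and any superlinear bound permits Lebesgue spectrum.

The subshifts in Theorem \ref{A} are built by alternating two operations. The first is a substitution of Rudin--Shapiro type. It can be iterated for as long as we like at linear complexity, and it creates no new correlations for a function whose average over the labels is zero. The second inserts spacers and enlarges the set of labels, so that in the limit these functions are dense among all functions of mean zero. The cost in complexity of the second operation is known in advance, so we postpone it until $f$ can absorb it.

Both ingredients have a history. Lebesgue components in systems of Rudin--Shapiro type were found by Mathew and Nadkarni \cite{MN84} and Queff\'elec \cite{Que87}; for generalizations and their pair correlations see \cite{AL91}, \cite{MST20}. Those systems have an odometer factor. Using spacers to destroy such a factor goes back to Chacon \cite{Cha69}, and averaging over their placement to Ornstein \cite{Orn72}. Long runs of a fixed rule are used to lower complexity in \cite{Cre26b}. Our proof of (iii) follows the pattern of Marcus \cite{Mar78} and Mozes \cite{Moz92}, inducting on the order by moving some of the points relative to the others.

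\section{Definitions and preliminaries}

\subsection{Symbolic dynamics}

We write $T$ for the left shift on $\mathcal A^{\Z}$, where $\mathcal A$ is finite. A \textbf{subshift} is a nonempty closed set $X$ with $TX=X$. Its \textbf{word complexity} $p(q)$ counts the words of length $q$ occurring in points of $X$. Positions in a word $v$ are numbered from $0$, and $|v|$ is its length. On the alphabet $\{0,1\}$, the \textbf{complement} $\kappa$ exchanges the two letters throughout a word or sequence.

\begin{definition}
A function $\phi$ on $X$ is \textbf{local of radius $w$} if $\phi(x)$ depends only on $x_{-w},\ldots,x_w$. If $v$ occurs in $X$ and $w\le j<|v|-w$, then $\phi(v,j)$ is the value of $\phi$ at a point containing $v$ with position $j$ at the origin.
\end{definition}

A subshift is \textbf{strictly ergodic} if it is minimal and has just one invariant probability measure. In that case the ergodic averages of each local function converge uniformly to its integral.

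\subsection{Ergodic theory}

Transformations are invertible and preserve a probability measure $\mu$ on a standard space. We write $L^2_0$ for the functions in $L^2(\mu)$ of mean zero.

\begin{definition}
$T$ has \textbf{countable Lebesgue spectrum} if $L^2_0$ has an orthonormal basis of the form $\{\phi_i\circ T^t:i\in\N,\ t\in\Z\}$.
\end{definition}

By spectral multiplicity theory, it is equivalent that every function in $L_0^2$ have absolutely continuous spectral measure and that, for each $m$, there be $m$ functions in $L^2_0$ whose translates together form an orthonormal family. The Riemann--Lebesgue lemma then gives mixing.

\begin{definition}
$T$ is \textbf{mixing on $k$ functions} if for all bounded $\phi_1,\ldots,\phi_k$,
\[
\int\prod_{i=1}^k\phi_i\circ T^{t_i}\,d\mu\to\prod_{i=1}^k\int\phi_i\,d\mu\qquad\text{as }\min_i(t_{i+1}-t_i)\to\infty.
\]
It is \textbf{mixing of all orders} if this holds for all $k$. It is \textbf{$\alpha$-partially mixing} if, for all measurable $A$ and $B$, we have $\liminf_{t\to\infty}\mu(A\cap T^{-t}B)\ge\alpha\mu(A)\mu(B)$. It is \textbf{lightly mixing} if this lower limit is positive whenever $\mu(A)\mu(B)>0$.
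\end{definition}

On a subshift it suffices to test mixing on local functions, and partial mixing on local functions with values in $[0,1]$.

\subsection{Slow entropy}\label{S:slowdef}

For a finite partition $P$, the \textbf{$q$-name} of $x$ lists the atoms containing $x,Tx,\ldots,T^{q-1}x$.

\begin{definition}[\cite{Fer97}, \cite{KT97}]
$\mathcal N(P,q,\epsilon)$ is the least size of a set of words in $P^q$ such that, outside a set of measure at most $\epsilon$, every $q$-name differs from one of these words in at most $\epsilon q$ places.
\end{definition}

\section{Stacked Rudin--Shapiro subshifts}

\subsection{The construction}

We start from a self-synchronizing code. Its existence is proved in the appendix.

\begin{lemma}\label{seed}
There is a set of $64$ binary words of length $32$, closed under $\kappa$, such that
\begin{enumerate}[\quad(i)]
\item the letters at any two distinct positions of a uniformly chosen member are independent fair bits; and
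\item for $15\le r\le31$, no suffix of length $r$ of a member is a prefix of a member.
\end{enumerate}
\end{lemma}

Set $G_1=\Z/64\Z$ and $h_1=32$. List these words as $V_1(g)$, $g\in G_1$, so that $V_1(g+32)=\kappa V_1(g)$. Set $R_n=2^n$ and $M_n=4^n$, and let $L_1,L_2,\ldots$ be positive integers. Suppose that $G_n=\Z/2^{m_n}\Z$ and words $V_n(g)$ of length $h_n$, for $g\in G_n$, have been defined. Write $\iota_n$ for the element of order two in $G_n$, and put $A_n=G_n\times G_n$.

\begin{definition}[Doubling]
For $(g,y)\in A_n$, set $W_{n,0}(g,y)=V_n(g)$ and
\[
W_{n,\ell+1}(g,y)=W_{n,\ell}(g,2y)\,W_{n,\ell}(g+y,2y+1).
\]
Write $U_n=W_{n,L_n}$. These words have length $H_n=2^{L_n}h_n$.
\end{definition}

Over $\Z/2\Z$ this rule is the Rudin--Shapiro substitution.

\begin{definition}[Stacking]
Write $M=M_n$ and $R=R_n$. For $a\in A_n^M$, $0\le s<R$ and $\beta\in\{0,1\}^{M+R-2}$, set
\[
V_{n+1}(a,s,\beta)=U_n(a_1)\,e_1\,U_n(a_2)\,e_2\cdots e_{M-1}\,U_n(a_M),
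\]
where $e_1\cdots e_{M-1}=\beta$, and $|e_i|=2$ if $i\le s$ or $i>M-R+s$, and $|e_i|=1$ otherwise.
\end{definition}

Exactly $R-1$ of the $e_i$ have length two, so these words all have length $h_{n+1}=MH_n+M+R-2$. The role of $s$ is to translate the middle of the word:
\begin{equation}\label{central}
\text{for $R\le i\le M-R+1$, the word $U_n(a_i)$ starts at position $(i-1)(H_n+1)+s$.}
\end{equation}
Note that $h_n\ge4\cdot8^n$ and $h_{n+1}\le2M_nH_n$.

The number of triples $(a,s,\beta)$ is a power of two, say $2^{m_{n+1}}$. \emph{The numbers $m_n$ do not depend on the sequence $\{L_n\}$.} Let $\kappa$ act on triples by adding $(\iota_n,0)$ to each $a_i$, fixing $s$ and complementing $\beta$. We identify the triples with $G_{n+1}=\Z/2^{m_{n+1}}\Z$ by prescribing $m_{n+1}$ binary digits:
\begin{itemize}
\item the leading digit is the first letter of $\beta$;
\item the next $n$ digits are those of $s$, least significant first;
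\item the remaining digits encode the $\kappa$-orbit of $(a,\beta)$, by any fixed bijection.
\end{itemize}
Adding $\iota_{n+1}$ is then the action of $\kappa$. By induction,
\begin{equation}\label{flip}
V_n(g+\iota_n)=\kappa V_n(g)\qquad\text{for all $n$ and $g$.}
\end{equation}
For $S\le n$, let $\Gamma_S$ be the subgroup of $G_{n+1}$ of order $2^{S+1}$. Its cosets are obtained by varying the $S+1$ leading digits, so
\begin{equation}\label{coset}
(a,s,\beta)+\Gamma_S=\big\{\kappa^{\varepsilon}(a,s',\beta):\varepsilon\in\{0,1\},\ \lfloor s'/2^S\rfloor=\lfloor s/2^S\rfloor\big\}.
\end{equation}

\begin{lemma}\label{labels}
Write $W_{n,\ell}(g,y)=\prod_{i=0}^{2^\ell-1}V_n(g_i)$ by expanding the recursion. Then
\[
g_i=g+c_\ell(i)+\rho_\ell(i)y
\]
for integers $c_\ell(i)$ and $\rho_\ell(i)$ not depending on $(g,y)$. For $\ell\ge1$, the integer $\rho_\ell(i)$ is even when $i<2^{\ell-1}$ and odd otherwise.
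\end{lemma}
\begin{proof}
Take $c_0=\rho_0=0$. In passing from $\ell$ to $\ell+1$, the pair $(c,\rho)$ becomes $(c,2\rho)$ in the first half and $(c+\rho,2\rho+1)$ in the second.
\end{proof}

Call $L_n$ \textbf{admissible} if, in every word $U_n(g,y)$, each element of $G_n$ occurs among the $g_i$ with frequency between $(1-2^{-n})/|G_n|$ and $(1+2^{-n})/|G_n|$.

\begin{lemma}\label{adm}
Every sufficiently large $L_n$ is admissible.
\end{lemma}
\begin{proof}
Consider the Markov chain $(g,y)\mapsto(g+\varepsilon y,2y+\varepsilon)$ on $A_n$, with $\varepsilon$ a fair bit. The frequencies in question form the law of the first coordinate after $L_n$ steps. Each state is entered by exactly two transitions, so the chain is doubly stochastic and has no transient states. A run of zeros leads from $(g,y)$ to $(g,0)$. Two ones followed by a run of zeros lead from $(g,0)$ to $(g+1,0)$. Hence the chain is irreducible. It has a loop at $(0,0)$, so it converges to the uniform law.
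\end{proof}

\begin{definition}
Given admissible $\{L_n\}$, the \textbf{stacked Rudin--Shapiro subshift} $X$ consists of the sequences each of whose subwords occurs in some $V_n(g)$.
\end{definition}

Through Section \ref{S:mix}, $X$ denotes such a subshift.

\subsection{Blocks}

An \textbf{$n$-parsing} of $x$ is a decomposition $x=\cdots U_n(a_0)e_0U_n(a_1)e_1\cdots$ in which each \textbf{gap} $e_i$ has length at most two and no two consecutive gaps are empty. The positions and the labels $a_i$ are part of the parsing. Expanding an $(n+1)$-parsing gives an $n$-parsing.

\begin{lemma}\label{parse}
Every $x\in X$ has exactly one $n$-parsing for each $n$.
\end{lemma}
\begin{proof}
For $N>n$, each $V_N(g)$ is a finite concatenation of the required kind, so compactness gives existence. For uniqueness we induct on $n$. We first show that $x$ determines the positions and labels of the words $V_n(g)$ obtained by expanding an $n$-parsing.

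Let $n=1$. Suppose that one parsing has a $V_1$-word in a place where another does not. That word meets at most two $V_1$-words of the other parsing, and at most two of its letters lie in gaps. So it overlaps one of them in between $15$ and $31$ places, contrary to Lemma \ref{seed}(ii). The labels are determined because the words $V_1(g)$ are distinct.

Let $n>1$, so that the $(n-1)$-parsing is known. Its empty gaps occur only between $V_n$-words, and some do occur since $L_n\ge1$. Each $V_n$-word is made of $M_{n-1}$ consecutive $U_{n-1}$-words, so one empty gap locates all the $V_n$-words. Their labels $(a,s,\beta)$ can be read from the $(n-1)$-parsing, $s$ being the number of initial gaps of length two.

Now, for any $n$, nonempty gaps between $V_n$-words occur only between $U_n$-words, and some do occur. Each $U_n$-word is made of $2^{L_n}$ consecutive $V_n$-words, so the $U_n$-words are located. Finally, the halves of $U_n(g,y)$ begin with $V_n(g)$ and $V_n(g+y)$, which determines $(g,y)$.
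\end{proof}

\begin{notation}
The \textbf{tiers} are the families of words
\[
V_1<W_{1,1}<\cdots<W_{1,L_1}=U_1<V_2<W_{2,1}<\cdots,
\]
ordered as shown, with labels in $G_n$ for $V_n$ and in $A_n$ for $W_{n,\ell}$. For a tier $\tau$, expanding the parsings of $x$ writes it canonically as a concatenation of labeled \textbf{$\tau$-blocks} and gaps of length at most two. Each block lies in exactly one block of every higher tier. Let $B_\tau(a)$ be the set of $x$ in which a $\tau$-block labeled $a$ starts at the origin. It is closed, by compactness.
\end{notation}

\subsection{Strict ergodicity}

\begin{proposition}\label{strict}
$X$ is strictly ergodic. Its invariant measure $\mu$ is preserved by $\kappa$, and $\mu(B_\tau(a))$ does not depend on $a$.
\end{proposition}
\begin{proof}
Every $V_n(g)$ occurs in every $U_n(a)$ by admissibility, so it occurs in each point of $X$ with bounded gaps. Thus $X$ is minimal.

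Let $\mu$ be any invariant probability measure. For tiers $\tau<\tau'$,
\[
\mu(B_\tau(a))=\sum_b Q(a,b)\,\mu(B_{\tau'}(b)),
\]
where $Q(a,b)$ counts the $\tau$-blocks labeled $a$ in a $\tau'$-block labeled $b$. The sum $\sum_bQ(a,b)$ does not depend on $a$. For consecutive tiers this follows from the definitions, using the double stochasticity in Lemma \ref{adm}, and the general case follows by multiplying matrices. By admissibility, the numbers $\mu(B_{V_N}(g))$ lie within a factor $1\pm2^{-N}$ of a common value. Hence so do the numbers $\mu(B_\tau(a))$, for every large $N$, and they are equal.

The origin lies outside the $V_n$-blocks with probability at most $2/h_n$. So the measure of the cylinder of a word $v$ is within $O(|v|/h_n)$ of the frequency of $v$ in $V_n(g)$, averaged over $g$. This determines $\mu$. Since $\kappa X=X$ by \eqref{flip}, uniqueness gives invariance under $\kappa$.
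\end{proof}

We will use this repeatedly in the following form: \emph{given that the origin is at position $j$ of a $\tau$-block, the label of that block is uniformly distributed.}

\subsection{Translating by changing labels}

\begin{definition}
A position $j$ in a $V_{n+1}$-word is \textbf{safe} if $j=(i-1)(H_n+1)+j'$ with $R_n\le i\le M_n-R_n+1$ and $2R_n\le j'<H_n-2R_n$. Let $Z_{n+1}$ be the set of $x$ whose origin is not at a safe position of a $V_{n+1}$-block.
\end{definition}

\begin{lemma}\label{safe}
We have $\mu(Z_{n+1})\le2^{2-n}$. If $\phi$ is local of radius $R_n$ and $j$ is safe, then
\begin{equation}\label{slide}
\phi(V_{n+1}(a,s,\beta),j)=\phi(U_n(a_i),j'-s).
\end{equation}
If moreover $S\le n$ and the origin of $x$ is at position $j$ of a $V_{n+1}$-block labeled $g$, then
\begin{equation}\label{move}
\phi(V_{n+1}(g+\delta),j)=\phi(\kappa^{\varepsilon}T^ux)\qquad\text{for $\delta\in\Gamma_S$.}
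\end{equation}
Here $\varepsilon\in\{0,1\}$ and $|u|<2^S$ depend only on $g$ and $\delta$. As $\delta$ runs over $\Gamma_S$, no value of $u$ occurs more than twice.
\end{lemma}
\begin{proof}
There are at most $2M_n+2R_nH_n+4R_nM_n$ unsafe positions. As $H_n\ge8^{n+1}$,
\[
\mu(Z_{n+1})\le\frac2{h_{n+1}}+\frac2{H_n}+\frac{2R_n}{M_n}+\frac{4R_n}{H_n}\le2^{2-n}.
\]
Equation \eqref{slide} follows from \eqref{central}. For \eqref{move}, write $g=(a,s,\beta)$ and $g+\delta=\kappa^\varepsilon(a,s',\beta)$ as in \eqref{coset}, and take $u=s-s'$. Position $j+u$ of $V_{n+1}(g)$ is position $j'-s'$ of $U_n(a_i)$, so \eqref{slide} and \eqref{flip} give the claim.
\end{proof}

\section{Stacked Rudin--Shapiro complexity arbitrarily close to linear}

\begin{lemma}\label{count}
If $h_n\le q<h_{n+1}$ then $p(q)\le C_nq$, where $C_n=2(7|G_n|^2)^{2M_n+1}$.
\end{lemma}
\begin{proof}
Let $\tau$ be the highest tier whose words have length $h\le q$. It is one of $V_n,W_{n,1},\ldots,W_{n,L_n}$, so it has at most $|G_n|^2$ labels. The words of the next tier have length at most $2M_nh$, so $q<2M_nh$.

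Pair each $\tau$-block with the gap following it. There are seven possible gaps, hence at most $7|G_n|^2$ possible pairs. A word of length $q$ starts at one of at most $h+2\le2q$ positions in some pair, and lies within that pair and the next $2M_n$.
\end{proof}

\begin{theorem}\label{complexity}
If $f(q)/q\to\infty$, there is a stacked Rudin--Shapiro subshift with $p(q)/f(q)\to0$.
\end{theorem}
\begin{proof}
The constants $C_n$ do not depend on $\{L_n\}$. By Lemma \ref{adm}, we may choose each $L_n$ admissible and so large that $f(q)\ge(n+1)C_{n+1}q$ for all $q\ge2^{L_n}$. Since $h_{n+1}\ge2^{L_n}$, Lemma \ref{count} gives $p(q)/f(q)\le1/(n+1)$ for $h_{n+1}\le q<h_{n+2}$.
\end{proof}

\section{Lebesgue spectrum for stacked Rudin--Shapiro subshifts}

This section establishes the following, for any admissible $\{L_n\}$.

\begin{theorem}\label{lebesgue}
$(X,\mu,T)$ has countable Lebesgue spectrum.
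\end{theorem}

\subsection{Balanced functions}

\begin{definition}
A function $\phi$ is \textbf{$n$-balanced} if
\[
\phi=\sum_{g\in G_n}\sum_{j=0}^{h_n-1}F(g,j)\,\one_{T^jB_{V_n}(g)}\qquad\text{with}\qquad\sum_{g\in G_n}F(g,j)=0\quad\text{for every $j$.}
\]
\end{definition}

\begin{lemma}\label{persist}
Every $n$-balanced function is $(n+1)$-balanced.
\end{lemma}
\begin{proof}
Such a function vanishes outside the $V_{n+1}$-blocks, and inside them it depends only on the label $(a,s,\beta)$ and the position $j$. Fix $j$, $s$ and $\beta$. Either $j$ is in a gap and the function vanishes, or $j$ is at a fixed position of a fixed $V_n$-block inside some $U_n(a_i)$. In the second case the label of that $V_n$-block is uniform as $a$ varies, by Lemma \ref{labels}. So the average over $a$ is zero.
\end{proof}

\begin{notation}
$E_n(t)$ is the set of $x$ in which the coordinates $0$ and $t$ lie in the same $V_n$-block. These sets increase with $n$, and $\mu(E_n(t))\ge1-(|t|+2)/h_n$. For almost every $x$ we may therefore define $\tau_t(x)$, the lowest tier having a block which contains both $0$ and $t$.
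\end{notation}

The next lemma is the reason that doubling may continue indefinitely: the cancellation is exact, so no error accumulates.

\begin{lemma}\label{orth}
If $\phi$ and $\psi$ are $n$-balanced and $t\in\Z$, then
\[
\int_{E_{n+1}(t)\setminus E_n(t)}\phi\cdot\overline{\psi\circ T^t}\,d\mu=0
\qquad\text{and}\qquad
\int\phi\cdot\overline{\psi\circ T^t}\,d\mu=\int_{E_n(t)}\phi\cdot\overline{\psi\circ T^t}\,d\mu.
\]
\end{lemma}
\begin{proof}
Split $E_{n+1}(t)\setminus E_n(t)$ according to $\tau=\tau_t(x)$ and the position $j$ of the origin in its $\tau$-block.

Suppose $\tau=W_{n,\ell}$. The condition $\tau_t(x)=\tau$ says that $j$ and $j+t$ lie in opposite halves of the block. It does not involve the label $(g,y)$, which is therefore uniform. By Lemma \ref{labels}, the $V_n$-blocks containing $0$ and $t$ have labels $g+c+\rho y$ and $g+c'+\rho'y$ with $\rho'-\rho$ odd. As $|G_n|$ is a power of two, this pair is a bijective function of $(g,y)$. So the two labels are independent and uniform, and the integral over this piece vanishes.

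Suppose $\tau=V_{n+1}$, and fix the coordinate $s$ of the label as well. The integrand vanishes unless $0$ and $t$ lie in $U_n$-blocks. These are then different $U_n$-blocks, with independent uniform labels. By Lemma \ref{labels} the labels of the two $V_n$-blocks are again independent and uniform.

This proves the first identity. By Lemma \ref{persist} it holds with any $N\ge n$ in place of $n$, and summing over $N$ gives the second.
\end{proof}

\subsection{Density of the balanced functions}

\begin{lemma}\label{dense}
The functions which are $n$-balanced for some $n$ are dense in $L^2_0$.
\end{lemma}
\begin{proof}
Let $\phi$ be local with mean zero, and let $n$ be so large that $\phi$ has radius $R_n$. Set $\phi_n=\phi\,\one_{X\setminus Z_{n+1}}$. Then $\phi_n\to\phi$ in $L^2$ by Lemma \ref{safe}, and $\phi_n$ depends only on the label of the $V_{n+1}$-block at the origin and the position $j$ in it. Let $\phi_n^*$ be obtained by averaging over the label. Then $\phi_n-\phi_n^*$ is $(n+1)$-balanced. By \eqref{slide}, the value of $\phi_n^*$ at a safe position $j$ is
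\[
\frac1{|A_n|}\sum_{a\in A_n}\frac1{R_n}\sum_{s=0}^{R_n-1}\phi(U_n(a),j'-s),
\]
and elsewhere it is zero. The inner average is an ergodic average of length $R_n$, so it tends to zero uniformly. Hence $\phi_n-\phi_n^*\to\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lebesgue}]
Fix $n$. For each nontrivial character $\chi$ of $G_n$, the function $\phi_\chi=\sum_g\chi(g)\one_{B_{V_n}(g)}$ is $n$-balanced. For $t\ne0$ the product $\phi_\chi\cdot\overline{\phi_{\chi'}\circ T^t}$ vanishes on $E_n(t)$, so it has integral zero by Lemma \ref{orth}. For $t=0$ and $\chi\ne\chi'$ it has integral zero by orthogonality of characters. After normalization, we have $|G_n|-1$ functions whose translates form an orthonormal family, and $|G_n|\to\infty$.

Every $n$-balanced function is a finite linear combination of these translates, so its spectral measure is absolutely continuous. The functions with absolutely continuous spectral measure form a closed subspace, which is all of $L^2_0$ by Lemma \ref{dense}.
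\end{proof}

\subsection{Independence of coordinates}

\begin{proposition}\label{three}
Any three distinct coordinates are independent fair bits under $\mu$.
\end{proposition}
\begin{proof}
Let $\psi(x)=(-1)^{x_0}$. A product of an odd number of translates of $\psi$ has integral zero, because $\kappa$ preserves $\mu$. It remains to show that $\int\psi\cdot\psi\circ T^t\,d\mu=0$ for $t\ne0$.

The integral over $E_1(t)$ vanishes by Lemma \ref{seed}(i). Consider $E_{n+1}(t)\setminus E_n(t)$. The function equal to $\psi$ on the $V_n$-blocks and to zero elsewhere is $n$-balanced, by \eqref{flip}. So by Lemma \ref{orth}, the part where $0$ and $t$ both lie in $V_n$-blocks contributes nothing. On the remaining part, fix the position of the origin in its $V_{n+1}$-block and the coordinates $a$ and $s$ of the label. One of $x_0,x_t$ is then a letter of the uniformly distributed word $\beta$, and the other is either constant or a different letter of $\beta$. This part also contributes nothing.
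\end{proof}

\section{Mixing of all orders for stacked Rudin--Shapiro subshifts}\label{S:mix}

\begin{theorem}\label{allorders}
$(X,\mu,T)$ is mixing of all orders.
\end{theorem}

Mixing on two functions follows from Theorem \ref{lebesgue}. Fix $k\ge3$ and assume mixing on $k-1$ functions. Limits in this section are taken along an arbitrary sequence of tuples $0=t_1<\cdots<t_k$ with $\min_i(t_{i+1}-t_i)\to\infty$.

\subsection{Almost invariant sets}

We need a multiple version of the standard fact that almost invariant sets are asymptotically independent of any fixed set.

\begin{lemma}\label{almost}
Let $\Theta$ be a local function on $X^{k-1}$. Let $Y\subset X$ vary with the tuple so that $\mu(Y\triangle T^{-1}Y)\to0$. Then
\[
\int_Y\Theta(T^{t_2}x,\ldots,T^{t_k}x)\,d\mu(x)-\mu(Y)\int\Theta\,d\mu^{k-1}\to0.
\]
\end{lemma}
\begin{proof}
We may assume that $\Theta$ has mean zero. For fixed $m$, let $\Theta_m$ be its ergodic average of length $m$ under $T\times\cdots\times T$. Replacing $\Theta$ by $\Theta_m$ changes the integral over $Y$ by at most $m\|\Theta\|_\infty\,\mu(Y\triangle T^{-1}Y)\to0$. The square of the modulus of the new integral is at most
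\[
\int|\Theta_m(T^{t_2}x,\ldots,T^{t_k}x)|^2\,d\mu(x).
\]
By mixing on $k-1$ functions, this converges to $\int|\Theta_m|^2\,d\mu^{k-1}$. Since $\mu^{k-1}$ is ergodic, that limit tends to zero as $m\to\infty$.
\end{proof}

\subsection{Proof of mixing of all orders}

The idea is to alter the label of the smallest block containing all the $t_i$. This can be done so as to leave the neighborhood of $t_1$ unchanged and to slide the neighborhood of $t_k$ through many positions.

\begin{proof}[Proof of Theorem \ref{allorders}]
Let $\phi_1,\ldots,\phi_k$ be real local functions bounded by $1$. By the induction hypothesis we may assume $\int\phi_k\,d\mu=0$, and we must show that $I=\int\prod_i\phi_i\circ T^{t_i}\,d\mu$ tends to zero. Fix $S\in\N$ and write $t=t_k$.

\emph{We first discard a small set.}
Define $n(x)$ by $V_{n(x)}<\tau_t(x)\le V_{n(x)+1}$. As $h_{n(x)+1}>t$, we have $n(x)\to\infty$ uniformly. So we may assume that $S\le n(x)-1$ and that each $\phi_i$ has radius $R_{n(x)-1}$. Call $x$ \textbf{good} if every $t_i$ is at a safe position of a $V_{n(x)}$-block. By Lemma \ref{safe}, the points which are not good have measure at most
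\[
k\sum_{n\,:\,h_{n+1}>t}\mu(Z_n)\to0.
\]

Split the good points into \textbf{cells} according to $\tau=\tau_t(x)$, the position $j$ of the origin in its $\tau$-block and, if $\tau=V_{n+1}$, the coordinate $s$ of the label. These data determine the places of the $t_i$ relative to all blocks of tier at least $V_n$ inside the $\tau$-block, where $n=n(x)$. So they decide both whether $\tau_t(x)=\tau$ and whether $x$ is good. Consequently, on a cell, the label of the $\tau$-block is uniform among the labels with the given $s$, or among all labels if $\tau\neq V_{n+1}$.

\emph{Next we permute the labels on each cell.}
Let $\gamma\in\Gamma_S\subset G_n$. If $\tau=W_{n,\ell}$, let $\rho_i$ be the coefficient in Lemma \ref{labels} of the $V_n$-block containing $t_i$, and apply
\[
(g,y)\mapsto(g-\rho_1\gamma,\ y+\gamma).
\]
If $\tau=V_{n+1}$, add $(\gamma,0)$ to the label of the $U_n$-block containing $t$, which is not the one containing $0$. In both cases the $V_n$-blocks stay in place, and the label of the one containing $t_i$ increases by $d_i\gamma$. The integers $d_i$ depend only on the cell, with $d_1=0$ and $d_k$ odd. Indeed $d_i=\rho_i-\rho_1$ in the first case, and $d_i\in\{0,1\}$ with $d_k=1$ in the second.

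By \eqref{move}, this permutation replaces $\phi_i(T^{t_i}x)$ by $\phi_i(\kappa^{\varepsilon_i(\gamma)}T^{t_i+u_i(\gamma)}x)$ for $i\ge2$, with $|u_i(\gamma)|<2^S$, and it leaves $\phi_1(x)$ unchanged. Since $d_k$ is odd, $\gamma\mapsto d_k\gamma$ permutes $\Gamma_S$. So $u_k$ takes no value more than twice.

Identify each $\Gamma_S$ with $\Z/2^{S+1}\Z$. The array $\omega(x)=(\varepsilon_i(\gamma),u_i(\gamma))_{i\ge2,\gamma}$ then belongs to a finite set $\Omega$ depending only on $S$ and $k$, namely the set of arrays with $|u_i|<2^S$ in which $u_k$ takes no value more than twice. Let $Y_\omega$ be the set of good points with array $\omega$, and put
\[
\Psi_\omega(x_2,\ldots,x_k)=2^{-S-1}\sum_\gamma\prod_{i=2}^k\phi_i(\kappa^{\varepsilon_i(\gamma)}T^{u_i(\gamma)}x_i).
\]
Each permutation preserves the distribution of the label on its cell. Averaging over $\gamma$ therefore gives
\[
I=\sum_{\omega\in\Omega}\int_{Y_\omega}\phi_1(x)\,\Psi_\omega(T^{t_2}x,\ldots,T^{t_k}x)\,d\mu(x)+o(1).
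\]

\emph{Finally we use the induction hypothesis.}
If $x$ is good, then $t_i$ and $t_i+1$ lie in the same $V_{n(x)}$-block for every $i$. So $x$ and $Tx$ have the same $\tau$-block, the same $d_i$, and the same labels on the relevant $V_{n(x)}$-blocks. If $Tx$ is also good, it follows that $\omega(Tx)=\omega(x)$. Hence $\mu(Y_\omega\triangle T^{-1}Y_\omega)\to0$. By Cauchy--Schwarz and Lemma \ref{almost},
\[
\limsup I^2\le\limsup\sum_{\omega}\int_{Y_\omega}\Psi_\omega(T^{t_2}x,\ldots,T^{t_k}x)^2\,d\mu(x)\le\max_\omega\int\Psi_\omega^2\,d\mu^{k-1}.
\]
Let $\theta(u)=\max_\varepsilon|\int\phi_k\cdot\phi_k\circ\kappa^\varepsilon T^u\,d\mu|$, which tends to zero as $|u|\to\infty$ by mixing. Expand $\Psi_\omega^2$ and bound the factors with $i<k$ by $1$. As $\kappa$ preserves $\mu$ and commutes with $T$,
\[
\int\Psi_\omega^2\,d\mu^{k-1}\le4^{-S-1}\sum_{\gamma,\gamma'}\theta(u_k(\gamma')-u_k(\gamma))\le2^{-S}\sum_{|u|<2^{S+1}}\theta(u).
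\]
The right side tends to zero as $S\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take the subshift of Theorem \ref{complexity}. The four properties are Proposition \ref{strict}, Theorem \ref{lebesgue}, Theorem \ref{allorders} and Proposition \ref{three}.
\end{proof}

\section{Lebesgue spectrum forces linear slow entropy and no more}

The lower bound is a dimension count, in the spirit of Chacon's bound on spectral multiplicity \cite{Cha70}.

\begin{proof}[Proof of Theorem \ref{B}]
Given $C$, take $m\ge4C/3$ and functions $\phi_1,\ldots,\phi_m$ whose translates are orthonormal. Choose simple functions $\psi_i$ with $\|\phi_i-\psi_i\|_2\le1/4$. Let $P$ be the partition they generate, let $b\ge1$ bound all the $|\psi_i|$, and set $\epsilon=1/(80b^2)$.

Let $\mathbf v(x),\mathbf v'(x)\in\mathbb C^{mq}$ have entries $\phi_i(T^tx)$ and $\psi_i(T^tx)$ respectively, for $i\le m$ and $0\le t<q$. By orthonormality, $\int|\langle\mathbf v,e\rangle|^2\,d\mu=1$ for every unit vector $e$. So for every subspace $E$,
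\[
\int\operatorname{dist}(\mathbf v,E)^2\,d\mu=mq-\dim E.
\]
The vector $\mathbf v'(x)$ is computed from the $q$-name of $x$, and the same rule assigns a vector to any word in $P^q$. Let $E$ be spanned by the vectors of $\mathcal N(P,q,\epsilon)$ words as in the definition of that number. Then
\[
\int\operatorname{dist}(\mathbf v',E)^2\,d\mu\le4b^2\epsilon mq+b^2\epsilon mq=\frac{mq}{16}
\qquad\text{and}\qquad\int\|\mathbf v-\mathbf v'\|^2\,d\mu\le\frac{mq}{16}.
\]
The triangle inequality gives $mq-\dim E\le mq/4$, so $\mathcal N(P,q,\epsilon)\ge3mq/4\ge Cq$.

For the second statement, take the subshift of Theorem \ref{A}. Given $P$ and $\epsilon$, choose a partition $P'$ which is local of some radius $w$ and agrees with $P$ outside a set of measure at most $\epsilon^2$. By Markov's inequality, the $q$-names for $P$ and $P'$ differ in at most $\epsilon q$ places outside a set of measure at most $\epsilon$. Therefore $\mathcal N(P,q,\epsilon)\le p(q+2w)\le4^wp(q)=o(f(q))$.
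\end{proof}

\section{Linear word complexity allows partial mixing}

We now keep the group of labels fixed and merge the two operations into one substitution. Two blocks receive equal labels with probability about $1/K$, where $K$ is the order of the group. While their labels differ, the spacers make their relative position perform a random walk. The constructions of this section are independent of the earlier ones.

\subsection{The substitution}

Fix an integer $K$ with $8/K\le1-\alpha$, and set $G=\Z/K\Z$. Given $M$, write $I_d=\{i:0\le i<M,\ 0\le i+d<M\}$, and call $d$ \textbf{short} if $|d|\le(1-1/K)M$. The next lemma is proved in the appendix.

\begin{lemma}\label{design}
For all large $M$ there are maps $c:I_0\to G$ and $\sigma:I_0\times G\to\{0,1\}$, with $\sigma(0,\cdot)=0$ and $\sigma(M-1,\cdot)=1$, such that the following hold for every short $d$.
\begin{enumerate}[\quad(i)]
\item If $d\ne0$, then $c(i+d)-c(i)$ takes each value for at most $2|I_d|/K$ of the $i\in I_d$.
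\item Let $g,g',b,b'\in G$ with $g\ne g'$, and with $b=b'$ if $d=0$. On the set of $i\in I_d$ with $c(i)=b$ and $c(i+d)=b'$, the difference $\sigma(i+d,g')-\sigma(i,g)$ takes both values $0$ and $1$.
\end{enumerate}
\end{lemma}

\begin{definition}
Fix such $M$, $c$ and $\sigma$. Over the alphabet $G\cup\{*\}$, set $Q_0(g)=g$ and
\[
Q_{\ell+1}(g)=\prod_{i=0}^{M-1}*^{\sigma(i,g)}\,Q_\ell(g+c(i))\,*^{1-\sigma(i,g)}.
\]
Let $Y$ consist of the sequences each of whose subwords occurs in some $Q_\ell(g)$.
\end{definition}

The lengths $\lambda_\ell=|Q_\ell(g)|$ satisfy $\lambda_{\ell+1}=M(\lambda_\ell+1)$. So the numbers $\Lambda_\ell=\lambda_\ell+1+\frac1{M-1}$ satisfy $\Lambda_{\ell+1}=M\Lambda_\ell$.

\begin{proposition}\label{Y}
$Y$ is strictly ergodic and $p(q)\le9K^2(Mq+2)$.
\end{proposition}
\begin{proof}
Each $Q_{\ell+1}(g)$ begins and ends with a $Q_\ell$-word. So every point of $Y$ is a concatenation of $Q_\ell$-words separated by at most two stars. The least $\ell$ with $\lambda_\ell\ge q$ has $\lambda_\ell\le Mq$, and counting as in Lemma \ref{count} gives the bound on $p$. By Lemma \ref{design}(ii) with $d=0$, the map $c$ is onto. Thus every $Q_\ell$-word occurs in every $Q_{\ell+1}$-word, and $Y$ is minimal.

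Given a word $v$, let $F_\ell(g)$ be $M^{-\ell}$ times its number of occurrences in $Q_\ell(g)$. Then $F_{\ell+1}(g)=\frac1M\sum_iF_\ell(g+c(i))+O(M^{-\ell})$. This averaging is given by a positive doubly stochastic matrix, so $F_\ell(g)$ converges to a limit independent of $g$. As $\lambda_\ell/M^\ell$ has a positive limit, $v$ has a uniform frequency in $Y$.
\end{proof}

\subsection{Relative displacement of two blocks}

Fix $g\in G$ and integers $J\ge1$, $D$ and $N$ with $M^J\le D<M^{N-1}$. Let $n$ be uniform on $\{0,\ldots,M^N-1\}$, and let $n'=n+D\bmod M^N$.

\begin{notation}
For $0\le k<N$, let $n_k$ and $n_k'$ be the base $M$ digits of $n$ and $n'$. Set $g_N=g_N'=g$ and
\begin{align*}
g_k&=g_{k+1}+c(n_k), & d_k&=n_k'-n_k,\\
g_k'&=g_{k+1}'+c(n_k'), & \xi_k&=\sigma(n_k',g_{k+1}')-\sigma(n_k,g_{k+1}).
\end{align*}
Put $\Xi=\sum_{k<J}\xi_k$. Let $\mathcal F$ be the $\sigma$-algebra generated by all the $d_k$, $g_k$ and $g_k'$, together with the $n_k$ for $k\ge J$.
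\end{notation}

\begin{lemma}\label{walk}
There is an event $\mathcal E\in\mathcal F$ of probability at least $1-8/K$ on which the conditional law $\nu$ of $\Xi$ given $\mathcal F$ satisfies
\[
\sum_u|\nu(u+1)-\nu(u)|\le\eta_J.
\]
Here $\eta_J$ depends only on $J$ and $M$, and $\eta_J\to0$ as $J\to\infty$.
\end{lemma}
\begin{proof}
Call $k<J$ \textbf{active} if $d_k$ is short and $g_{k+1}\ne g_{k+1}'$. We first bound the probability that $k$ is not active.

Given the digits below place $r$, let $e\in\{0,\ldots,M\}$ be the digit of $D$ in place $r$ plus the incoming carry. Then $d_r$ is $e$ or $e-M$, and each of these values $d$ has probability $1-|d|/M$. At most one of them is not short. So, given the lower digits, $d_r$ fails to be short with probability at most $1/K$. Also $d_r=0$ exactly when $e\in\{0,M\}$, which is decided by the lower digits.

Now let $r$ be the least index greater than $k$ with $d_r\ne0$. There is one because $M^{k+1}\le D<M^{N-1}$. By the last paragraph, $d_k$ and $d_r$ are both short with probability at least $1-2/K$. Given the whole sequence $(d_i)$, the digits $n_i$ are independent and uniform on the sets $I_{d_i}$. Given also the digits other than $n_r$, the difference $g'_{k+1}-g_{k+1}$ is $c(n_r+d_r)-c(n_r)$ plus a constant. If $d_r$ is short, this vanishes with probability at most $2/K$, by Lemma \ref{design}(i). So $k$ is inactive with probability at most $4/K$.

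Let $\mathcal E$ be the event that at least $J/2$ indices are active. It belongs to $\mathcal F$, and has probability at least $1-8/K$ by Markov's inequality.

Given $\mathcal F$, the digits $n_k$ for $k<J$ are independent, each being uniform on the subset of $I_{d_k}$ where $c(i)$ and $c(i+d_k)$ take prescribed values. So the $\xi_k$ are conditionally independent. By Lemma \ref{design}(ii), for active $k$ the variable $\xi_k$ takes each of the values $0$ and $1$ with probability at least $1/M$. Its law is therefore a mixture in which a fair bit has weight $2/M$.

On $\mathcal E$, it follows that $\nu$ is a mixture of translates of laws of sums of $m$ fair bits, where $m$ is binomial with at least $J/2$ trials and success probability $2/M$. A unit shift changes the law of such a sum by $O((m+1)^{-1/2})$ in $\ell^1$. Averaging over $m$ gives the claim.
\end{proof}

\subsection{Partial mixing}

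\begin{proof}[Proof of Theorem \ref{C}]
Let $\mu$ be the invariant measure on $Y$. Let $\phi$ and $\psi$ be local of radius $w$ with values in $[0,1]$ and positive integrals, and let $0<\delta<\int\psi\,d\mu$. Choose $m$ so that all ergodic averages of $\psi$ of length $m$ are within $\delta/2$ of $\int\psi\,d\mu$. Fix $J$ with $m\eta_J<\delta/2$. For any $\nu$ as in Lemma \ref{walk}, replacing $\psi$ by that average shows
\begin{equation}\label{smooth}
\sum_u\nu(u)\,\psi(T^{-u}y)\ge\int\psi\,d\mu-\delta\qquad\text{for all $y\in Y$.}
\end{equation}

For large $t$, define $\ell$ by $M^J\Lambda_\ell\le t<M^{J+1}\Lambda_\ell$, and write $\Lambda=\Lambda_\ell$. Note that $\ell\to\infty$ with $t$. Fix $g\in G$ and take $N>J+\ell+2$. Number the $Q_\ell$-words making up $Q_{\ell+N}(g)$ by $0\le n<M^N$. The word numbered $n$ is $Q_\ell(g_0)$, and it starts at position
\[
\pi(n)=\sum_{k<N}\big(n_k(\lambda_{\ell+k}+1)+\sigma(n_k,g_{k+1})\big).
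\]
For $0\le j<\lambda_\ell$, set
\[
D=\lfloor(j+t)/\Lambda\rfloor\qquad\text{and}\qquad j^*=j+t-D\Lambda\in[0,\Lambda).
\]
Then $M^J\le D\le M^{J+1}$. As $j$ varies, $D$ takes at most two values, each on an interval. Fix one of them and use the notation above, with $n$ uniform.

Let $\mathcal E'\in\mathcal F$ be the event that adding $D$ to $n$ produces no carry into place $J+\ell+1$. It has probability at least $1-M^{-\ell}$. On $\mathcal E'$ we have $n'=n+D$, and $d_k=\xi_k=0$ for $k\ge J+\ell+1$. Since $\lambda_{\ell+k}+1=M^k\Lambda-\frac1{M-1}$,
\[
\pi(n')-\pi(n)=D\Lambda+\Xi+\Delta,\qquad\text{where}\quad\Delta=\sum_{k\ge J}\xi_k-\sum_k\frac{d_k}{M-1}.
\]
Here $\Delta$ is $\mathcal F$-measurable and $|\Xi+\Delta|\le2(J+\ell+1)$.

Put $b=2(J+\ell+1)+w+1$, and retain only those $j$ for which both $j$ and $j^*$ lie in $[b,\lambda_\ell-b)$. This discards $O(b)=o(\lambda_\ell)$ values of $j$. For retained $j$, on $\mathcal E'$,
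\[
\phi\big(Q_{\ell+N}(g),\pi(n)+j\big)\,\psi\big(Q_{\ell+N}(g),\pi(n)+j+t\big)=\phi\big(Q_\ell(g_0),j\big)\,\psi\big(Q_\ell(g_0'),j^*-\Delta-\Xi\big).
\]
On the right, only $\Xi$ is not $\mathcal F$-measurable. By \eqref{smooth}, on $\mathcal E\cap\mathcal E'$ the conditional expectation of this product given $\mathcal F$ is at least
\[
\phi(Q_\ell(g_0),j)\Big(\int\psi\,d\mu-\delta\Big).
\]
By unique ergodicity, the sum of $\phi(Q_\ell(g_0),j)$ over the retained $j$ belonging to this $D$ equals their number times $\int\phi\,d\mu$, with an error $o(\lambda_\ell)$ which is uniform in $g_0$.

Take expectations and add the contributions of the values of $D$. All the terms we have omitted are nonnegative. So the sum of $\phi\cdot\psi\circ T^t$ over those positions of $Q_{\ell+N}(g)$ where it is defined is at least
\[
M^N\lambda_\ell\left(\Big(1-\frac8K\Big)\int\phi\,d\mu\,\Big(\int\psi\,d\mu-\delta\Big)-o(1)\right),
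\]
where $o(1)\to0$ as $t\to\infty$, uniformly in $N$. Divide by $\lambda_{\ell+N}$, noting that $\lambda_{\ell+N}/M^N\to\Lambda$ as $N\to\infty$ and that $\lambda_\ell/\Lambda_\ell\to1$. Letting $N\to\infty$, then $t\to\infty$, then $\delta\to0$, we obtain
\[
\liminf_{t\to\infty}\int\phi\cdot\psi\circ T^t\,d\mu\ge\Big(1-\frac8K\Big)\int\phi\,d\mu\int\psi\,d\mu\ge\alpha\int\phi\,d\mu\int\psi\,d\mu.
\]
Thus $\mu$ is $\alpha$-partially mixing. Since $Y$ is minimal and has more than one point, this also shows that it is infinite. Proposition \ref{Y} gives the remaining claims.
\end{proof}

\appendix

\section{Proofs of the existence lemmas}

Both proofs use a random choice and the following observation. If independent uniform elements of a finite abelian group are placed at the vertices of a forest, then the differences along the edges are independent and uniform.

\begin{proof}[Proof of Lemma \ref{seed}]
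Identify the $32$ positions with $\mathbb F_2^5$. For a word $v$, consider the $64$ words $v+A$, where $A:\mathbb F_2^5\to\mathbb F_2$ is affine. This coset of the first order Reed--Muller code is closed under $\kappa$. It satisfies (i), because a random affine function takes independent uniform values at any two distinct points.

Choose $v$ uniformly at random. For given $A$, $A'$ and $r\le31$, equality of the suffix of $v+A$ and the prefix of $v+A'$ of length $r$ prescribes the sums $v_{i+32-r}+v_i$ for $0\le i<r$. This has probability $2^{-r}$. So (ii) fails with probability at most $64^2\sum_{r\ge15}2^{-r}=1/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{design}]
Choose all the $c(i)$, and the $\sigma(i,g)$ for $0<i<M-1$, independently and uniformly. For short $d$ we have $|I_d|\ge M/K$.

If $d\ne0$, the pairs $\{i,i+d\}$ are the edges of a disjoint union of paths. So the differences $c(i+d)-c(i)$ are independent and uniform. By Hoeffding's inequality, (i) fails for a given $d$ and a given value with probability at most $e^{-2M/K^3}$.

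For (ii), we can select at least $M/(2K)-2$ indices $i\in I_d$ for which the sets $\{i,i+d\}$ are disjoint and avoid $0$ and $M-1$. Independently, each gives the required values of $c$ and a prescribed difference in $\{0,1\}$ with probability at least $1/(4K^2)$.

With $K$ fixed there are $O(M)$ requirements, each failing with probability exponentially small in $M$. For large $M$, some choice satisfies them all.
\end{proof}

\end{document}
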